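# PERIODIC SOLUTIONS WITHOUT FREQUENCY GAPS FOR BEAM EQUATIONS WITH QUADRATIC AND VELOCITY DEPENDENT NONLINEARITIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hinged beam equation $v_{tt}+v_{xxxx}+\mu v=av^2+bv_t^2$. For every $(a,b)\ne(0,0)$ and almost every $\mu>0$, we construct small classical periodic solutions for *every* frequency in a one-sided neighbourhood of the first linear frequency. Previously they were known on a Cantor set of frequencies. No Melnikov condition is imposed on the frequency: each resonant mode is determined from a cubic equation. The nondegeneracy of these equations is proved by propagating smallness along complex resonance curves.

## 1. Introduction and main results

**1.1)** In a finite dimensional Hamiltonian or reversible system, the periodic orbits issuing from a nonresonant elliptic equilibrium form a smooth family, and in general their frequencies fill an interval. In a PDE, infinitely many resonances cross such a family. The constructions of Craig and Wayne [7] and Bourgain [3] delete a gap around each resonance and produce a Cantor set of frequencies.

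We consider

$$v_{tt}+v_{xxxx}+\mu v=av^2+bv_t^2,\qquad v=v_{xx}=0\ \text{ at }x=0,\pi. \tag{1.1}$$

Mastropietro and Procesi [14] studied (1.1) as a model of a suspension bridge in the wind. For generic $a,b$ and Diophantine $\mu\in[0,1/8]$, they obtained periodic solutions, analytic in time, for a Cantor set of frequencies of density one at $\omega_1=\sqrt{1+\mu}$.

Later work treated higher dimensions and completely resonant equations [11], reversible wave equations with derivatives [2], and nonhomogeneous beams [5]. In all these results the gaps remain. Variational methods give free vibrations of sublinear beams for almost every period [8], but they do not cover the term $v_t^2$. For cubic strings and beams, the Galerkin computations of Ficek and Maliborski [9], [10] suggest that solutions exist at the missing frequencies, possibly with large amplitude.

We prove that for (1.1) all the gaps near $\omega_1$ are filled by small solutions.

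**1.2)** Define

$$\Gamma(\mu)=\sum_{m\ \rm odd}\frac{64}{\pi^2m^2(m^2-4)^2}\left[\frac{a(a+b\omega_1^2)}{m^4+\mu}+\frac{(a-b\omega_1^2)(a+2b\omega_1^2)}{2(m^4-4-3\mu)}\right].$$

**Theorem 1.** *Let $(a,b)\in\mathbb R^2\setminus\{0\}$. There is a set $\mathcal E$ of Hausdorff dimension at most $6/7$ such that the following holds for every $\mu\in(0,\infty)\setminus\mathcal E$ and every $\theta\in(0,1)$. One has $\Gamma(\mu)\ne0$, and there are $\varepsilon_0,C_0>0$ such that for **every** $\varepsilon\in(0,\varepsilon_0)$ equation (1.1) has a real classical solution*

$$v=\sqrt\varepsilon\sum_{n\ge0}\sum_{m\ \rm odd}u_{n,m}\cos(n\Omega t)\sin(mx),\qquad \Omega=\omega_1-\varepsilon\operatorname{sign}\Gamma, \tag{1.2}$$

*with*

$$u_{1,1}=\sqrt{2\omega_1/|\Gamma|}+O(\sqrt\varepsilon),\qquad |u_{n,m}|\le C_0\sqrt\varepsilon\,\frac{e^{-n^\theta}}{m^7}\quad\text{for }(n,m)\ne(1,1). \tag{1.3}$$

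*For almost every $\varepsilon$ the solution is analytic in time: $|u_{n,m}|\le C_\varepsilon e^{-\sigma_\varepsilon n}m^{-7}$ with $\sigma_\varepsilon>0$.*

Thus the Cantor set of [14] is replaced by the whole interval, for every nonzero nonlinearity and with no upper bound on the mass. The remaining restriction is the null set $\mathcal E$. It depends on $(a,b)$ and, unlike the Diophantine condition of [14], it is not explicit. We do not know whether it can be removed. No continuity in $\varepsilon$ is claimed.

**1.3)** We may take $\theta\in[3/4,1)$. Fix an irrational $\mu_0>0$ outside the countable set of Lemma 4, then a large integer $l_0$, then a small $r>0$. The letters $C,c$ denote positive constants depending only on these data and on $a,b$.

The prescribed mass and frequency are now called $\mu_*$ and $\Omega_*$, with $|\mu_*-\mu_0|<r$, while $\mu$ and $\Omega$ become variables. As in [7], we separate regular and singular sites.

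**Definition 1.** *An odd $l\ge l_0$ is singular if $|\Omega_*n_l-l^2|\le1/4$ for an integer $n_l$. A site $(n,m)$, with $n\ge0$ and $m$ odd, is regular if it is neither $(1,1)$ nor one of the $(n_l,l)$.*

The indices of $z_l,G_l,D_l$ below are always singular. They satisfy

$$cl^2\le n_l\le l^2,\qquad |n_l-n_{l'}|\ge c\max(l,l')\quad(l\ne l'), \tag{1.4}$$

with $c$ depending only on $\mu_0$. Setting $v=qU(x,\Omega t)$ gives

$$\Omega^2U_{tt}+U_{xxxx}+\mu U-q\mathcal N(U)=0,\qquad \mathcal N(U)=aU^2+b\Omega^2U_t^2. \tag{1.5}$$

For a *truncation* $K\ge1/r$ we write

$$U=\cos t\sin x+\sum_{l\le K}z_l\cos(n_lt)\sin(lx)+W,$$

with $W$ supported on the regular sites with $n\le10K^2$. We solve (1.5) at these sites and at $(1,1)$ for $W$ and $\mu$. The coefficient of the left side of (1.5) at $(n_l,l)$ is then a function $G_l=G_l^K(\Omega,y)$ of $y=(q,z)$. Vectors are extended by zeros when the truncation increases. Put

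$$\|y\|_\sigma=\max\Big\{\frac{e^{3\sigma}|q|}{r},\ \max_l\,l^{50}e^{\sigma n_l}|z_l|\Big\},\qquad\|y\|=\|y\|_0,\qquad d_l=l^4-1-\Omega^2(n_l^2-1).$$

We measure $G=(G_l)$ like $z$. We measure $W=\sum W_n(x)\cos nt$ by $\sum(1+n)^{20}\|W_n\|_{H_0^1}$.

**Proposition 1.** *For complex $\Omega$ with $|\Omega-\Omega_*|\le K^{-2}/200$ there is a solution $W,\mu$, holomorphic in $(\Omega,y)$ and real for real arguments, with the following properties.*

*(i) The functions $W$, $\mu-\Omega^2+1$ and $G_l-d_lz_l$ are power series in $y$, divisible by $q$. For $\|y\|\le4$, the norms of the terms of each series have sum at most $1$.*

*(ii) Give each factor $z_{l'}$ of a monomial a frequency $\pm n_{l'}$, and each factor $q$ an integer frequency in $[-3,3]$. The monomial can occur in $G_l$, $\mu$ or $W_n$ only if these frequencies can be chosen with sum $n_l$, $0$ or $n$, respectively.*

*(iii) The coefficient of $q^k\prod z_l^{k_l}$ does not change when $K$ increases, provided $3k+\sum k_ln_l\le10K^2$.*

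Let $q_*=\sqrt{2\omega_1\varepsilon/|\Gamma|}$, computed at $\mu_*$, and define

$$|y|_*=\max\Big\{q_*^{-2}|q|,\ \max_l\,l^{50}q_*^{-n_l^\theta/8}|z_l|\Big\},\qquad \mathcal Q=\{y:|y-(q_*,0)|_*\le1\}.$$

**Proposition 2.** *For $\mu_*$ outside a set of Hausdorff dimension at most $6/7$, and every sufficiently small $\varepsilon$, there are truncations $K_i\to\infty$ and real points $y^i\in\mathcal Q$ with the following properties at $\Omega=\Omega_*$.*

*(i) $\mu^{K_i}(y^i)\to\mu_*$.*

*(ii) $G_l^{K_i}(y^i)=0$ for all $l\le K_i$, except possibly for one fixed index, for which it tends to $0$.*

*(iii) For almost every $\varepsilon$ there is $\sigma>0$ with $\|y^i\|_\sigma\le2$ for all $i$.*

The proof adds the singular modes scale by scale. At a resonance one meets an imperfect pitchfork [13], which has a small real root if its cubic coefficient is not too small. The difficulty is that this coefficient depends on all the resonances crossed before.

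We regard it as a holomorphic function on the complex curve where the resonance is exact. This curve reaches $q=0$, where the coefficient can be computed. We choose the roots so that the curve stays quantitatively connected to $q=0$. The coefficient can then be small only near a controlled number of points, and excluding these points removes masses only.

The use of subharmonicity and Cartan-type estimates in small divisor problems is due to earlier authors; see [4], [12]. The weakness of the divisors of fourth order equations at most frequencies was exploited in [1].

**1.4)** *Proof of Theorem 1.* Let $U^i$ correspond to $y^i$. Since $n^\theta$ is subadditive, Proposition 1 gives

$$\|(U^i-\cos t\sin x)_n\|_{H^1}\le Cq_*e^{-4n^\theta}.$$

A subsequence converges to a solution $U$ of (1.5) with $\mu=\mu_*$ and $|q-q_*|\le q_*^2$.

The equation gives $\|U_n\|_{H^5}\le Ce^{-3n^\theta}$. Hence $\mathcal N(U)_n$ has $H^5$ norm at most $Ce^{-2n^\theta}$, and it vanishes at $0$ and $\pi$. Integrating by parts three times gives $|\mathcal N(U)_{n,m}|\le Cm^{-3}e^{-2n^\theta}$. Thus (1.5) yields (1.3) for $m^2\ge2\Omega n$. For the other $m$ we use $m^7\le Cn^4$.

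The same argument with exponential weights gives analyticity. Finally, we cover the admissible $\mu_0$ by countably many neighbourhoods, let $\theta\to1$ along a sequence, and take the union of the exceptional sets. ∎

## 2. The reduced equations

**2.1)** *Proof of Proposition 1.* At the regular sites with $n\le10K^2$,

$$|m^4+\Omega^2-1-\Omega^2n^2|\ge c(1+n), \tag{2.1}$$

with $c$ independent of $r$. For $m\ge l_0$ this follows from $|m^2-\Omega n|\ge1/5$. For $m<l_0$ it follows from the irrationality of $\mu_0$.

Let $\mathcal D$ be the multiplier in (2.1), $\Pi$ the projection on these sites, and $\mu'=\mu-\Omega^2+1$. The equations are

$$W=\mathcal D^{-1}\Pi\big(q\mathcal N(U)-\mu'W\big),\qquad\mu'=q\mathcal N(U)_{1,1}.$$

The space $H_0^1$ is an algebra, and $\mathcal D^{-1}$ recovers the time derivative lost in $\mathcal N$. For small $r$ we therefore have a contraction among absolutely convergent power series. This proves (i).

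Say that a term $q^k\prod z_{l_i}\cos nt$ has *defect* $\min_\pm|n-\sum\pm n_{l_i}|$. We claim that the defect of the terms of order $k$ in $W$ and $\mu'$ is at most $3k$. By induction, a term of $q\mathcal N(U)$ with $k=k_1+k_2+1$ has defect at most

$$\max(1,3k_1)+\max(1,3k_2)\le3k-1.$$

Passing to $\mu'$ adds at most one, and defects add in $\mu'W$. This proves (ii). It also shows that the cutoff never acts in the computation of the coefficients in (iii). ∎

**2.2)** Write $\partial_l=\partial/\partial z_l$ and $D_l=\partial_lG_l|_{z_l=0}$. If $l$ exceeds the truncation in use, $D_l$ is computed with truncation $2l$. Proposition 1 has three consequences.

*Decay.* If $0\le\sigma\le1$, $\|y\|_\sigma\le3$, $|\Omega-\Omega_*|\le K^{-2}/400$ and $k\le3$, then

$$|\partial_{l_1}\cdots\partial_{l_k}G_l|\le K^C\exp\Big(-\sigma\min_\pm|n_l\pm n_{l_1}\pm\dots\pm n_{l_k}|\Big). \tag{2.2}$$

The function $\mu$ and the derivatives $\partial_q,\partial_\Omega$ can be included, with frequency $0$.

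*Raising the truncation.* Let $y$ have a large truncation $K$, with $\|y\|_\sigma\le2$ and $\sigma\ge K^{-1/4}$. Let $K<K'\le\exp K^{1/4}$. By (1.4), (2.2) and Proposition 1(iii):

**(R)** Passing from $K$ to $K'$ changes $(G,\mu)$ at $y$ by at most $e^{-K}$ in $\|\cdot\|_{\sigma/2}$. Up to an error $e^{-\sqrt K}$, the new Jacobian is the direct sum of the old one and $\operatorname{diag}(D_l)_{K<l\le K'}$.

*Gain.* In every monomial of $G_l-D_lz_l$, the frequencies $\nu_i$ of Proposition 1(ii) satisfy

$$\sum|\nu_i|^\theta\ge n_l^\theta+cl^\theta. \tag{2.3}$$

This is clear if the monomial contains $z_l^2$. Otherwise it does not contain $z_l$, so every $|\nu_i|$ differs from $n_l$ by at least $cl$. If one of them exceeds $n_l$, the others have total modulus at least $cl$. If none does, concavity gives the lower bound $(n_l-cl)^\theta+(cl)^\theta$. We take $l_0$ so large that $n_l^\theta$ and the gain in (2.3) both exceed $30$.

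**2.3)** The term $v_t^2$ could a priori shift $D_l$ by $O(l^2)$. Appendix A1 proves that the shift is much smaller. Put $\delta_l=l^4-\Omega^2n_l^2$.

**Lemma 1.** *For a large constant $C_1$ and $\|y\|\le3$, one has $|D_l-\delta_l|\le\frac14|\delta_l|+C_1\sqrt l$.*

Let $\mathcal R$ be the set of singular $l$ with $|\delta_l(\Omega_*)|\le4C_1\sqrt l$. For each $l$,

$$\{\Omega_*:l\in\mathcal R\}\text{ is covered by }Cl^2\text{ intervals of length }Cl^{-7/2}. \tag{2.4}$$

If $l\notin\mathcal R$ and $|\Omega-\Omega_*|\le l^{-5}$, then $|D_l|\ge1$. If $m\in\mathcal R$ is large, Rouché's theorem gives a unique zero $\Omega=h_m(y)$ of $D_m$ within $Cm^{-7/2}$ of $\Omega_*$. It is holomorphic in $y$. For $\|y\|\le2$, Cauchy's estimate and the minimum principle for $D_m/(\Omega-h_m)$ give

$$|h_m-\Omega_*|\le m^{-3},\qquad\|dh_m\|\le m^{-3},\qquad|h_m(y)-\Omega_*|\le|D_m(\Omega_*,y)|. \tag{2.5}$$

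**2.4)** The next lemma uses the conjugation argument of Combes and Thomas [6].

**Lemma 2.** *Let $N$ be large, $K\le e^{\sqrt N}$ and $\|P\|_{1/N}\le2$. Form a square system $\mathcal G$ from the $G_l$ and one of the functions $\mu$, $q$, or $z_l$ with $l\le N^3$. One equation $G_j$ may be omitted, in which case $z_j$ is a parameter. Suppose that the Jacobian at $P$ has an inverse of norm at most $e^{2N}$.*

*Then the inverse has norm at most $3e^{2N}$ after inserting any weight $e^{\phi(n_l)}$ with $\operatorname{Lip}\phi\le N^{-7}$. For $\sigma\le N^{-7}$, the map $\mathcal G$ is injective on the $\|\cdot\|_\sigma$-ball of radius $e^{-3N}$ about $P$. Its image contains the ball of radius $e^{-6N}$ about $\mathcal G(P)$, and its inverse is $e^{3N}$-Lipschitz.*

*Proof.* Replace $\phi(n_l)$ by $\phi(0)$ for $l\le N^3$. This changes it by at most $1/N$. Conjugation by the weight now affects only off-diagonal entries with an index above $N^3$. By (1.4) and (2.2), it changes the matrix by at most $e^{-cN^2}$. This proves the first claim. The rest is the inverse function theorem, since second derivatives are bounded by $K^C$. ∎

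We also use the following standard consequence of Jensen's formula and Harnack's inequality.

**Lemma 3.** *Let $T\ge1$. Suppose $f$ is holomorphic with $|f|\le e^T$ on a disc of radius $4\rho\le1$, and $\sup|f|\ge e^{-T}$ on the concentric disc of radius $\rho$. Then the set $Z$ of its zeros in the disc of radius $3\rho$ has at most $CT$ elements. On the disc of radius $\rho$,*

$$|f|\ge d^{CT},\qquad|f'/f|\le CT/d,\qquad d=\min\{\rho,\operatorname{dist}(\cdot,Z)\}.$$

## 3. Resonance curves

**3.1)** The following lemma is proved in Appendix A2.

**Lemma 4.** *At $z=0$, up to terms of order $q^3$,*

$$\begin{aligned}\mu&=\Omega^2-1+\Gamma_{11}q^2,&D_l&=d_l+(\Gamma_{11}-\Gamma_{l1})q^2,\\ \tfrac12\partial_l^2\mu&=\Gamma_{1l}q^2,&\tfrac16\partial_l^3G_l&=(\Gamma_{1l}-\Gamma_{ll})q^2,\end{aligned}$$

*where $\Gamma_{11}=\Gamma(\Omega^2-1)$. For $\mu_0$ outside a countable set, $l_0$ large and $r$ small, one has $|\Gamma_{11}|\ge c$. If moreover $\Omega$ is real and $|d_l|\le l^{-10}$, then*

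$$|\Gamma_{11}\Gamma_{ll}-\Gamma_{1l}\Gamma_{l1}|\ge c,$$

*and $A_l=\Gamma_{11}-\Gamma_{l1}$ is as close as we wish to a nonzero number depending only on $a,b,\mu_0$.*

Fix a large $m\in\mathcal R$ and a truncation $K<m$. Write $h=h_m$ and $\kappa=|q|^{1/10}$.

**Definition 2.** *The resonance curve is*

$$X=\{y\in\mathcal P:G^K(h(y),y)=0\},\qquad\mathcal P=\{0<|q|<r^2,\ l^{50}|z_l|<\kappa^{n_l^\theta}\text{ for }l\le K\}.$$

*An $l$-end is a point of $\overline X$ with $q\ne0$ and $l^{50}|z_l|=\kappa^{n_l^\theta}$. We denote by $\mathcal H$ the cone of continuous functions $\overline{\mathcal P}\to[-\infty,0]$ that are plurisubharmonic in $\mathcal P$.*

The analytic set $X$ has positive dimension at each point, so the maximum principle holds on it. On $\overline{\mathcal P}$, a monomial is smaller than its bound in Proposition 1(i) by a factor $\kappa^{\sum|\nu_i|^\theta}$. Let $\pi_L$ delete the $z_l$ with $l>L$. For large $L\le K$ and $y\in\overline X$ we obtain

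$$\|y-\pi_Ly\|+\|G^L(h(y),\pi_Ly)\|\le L^C\kappa^{cL^{2\theta}}\le e^{-2L}. \tag{3.1}$$

The same bound holds for the change in $\mu$.

In this section all functions are evaluated at $\Omega=h(y)$, and $d_l,A_l$ at $\Omega=h(0)$. Since $l^{50}|z_l|\le|q|^3$ on $\mathcal P$, Lemma 4 and Cauchy's estimates give, for $l\le2m$ with $l\ne m$,

$$D_l=d_l+\alpha_lq^2+O(l^C|q|^3),\qquad\alpha_l=A_l-\frac{n_l^2-1}{n_m^2-1}A_m. \tag{3.2}$$

Here $d_l=(n_l^2-1)(E_l-E_m)$, with $E_l=(l^4-1)/(n_l^2-1)$. In particular, $d_l=0$ or $|d_l|\ge m^{-4}$. We claim that

$$|d_l|\le l^{-10}\quad\Longrightarrow\quad|\alpha_l|\ge c. \tag{3.3}$$

By Lemma 4 it suffices to keep $n_l/n_m$ away from $1$, which is clear for $l\le m/2$. Otherwise $d_l=0$. With $\mu=E_m-1>0$, we then have

$$(l^2n_m-m^2n_l)(l^2n_m+m^2n_l)=-\mu(n_m^2-n_l^2).$$

The first factor is a nonzero integer. Hence $|n_m^2-n_l^2|\ge cn_m^2$, with $c$ depending only on $\mu_0$.

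**3.2)** The next lemma allows us to ignore the ends of high index.

**Lemma 5.** *The origin belongs to $\overline X$. For $L$ large, uniformly in $m$ and $K$, there is $\Psi_L\in\mathcal H$ such that $\Psi_L(0)\ge-L^{-1/5}$ and $\Psi_L\le-1$ at every $l$-end with $l>\sqrt L$.*

*Proof.* For sufficiently small $q$, all $|D_l|$ are at least $c|q|^2$. By (2.3), the map $z_l\mapsto z_l-G_l/D_l$ sends the closed fibre of $\mathcal P$ over $q$ into the open fibre. Brouwer's theorem gives a point of $X$ over $q$.

Now let $R\ge cL$ be a power of two, and let $I=\{l\le K:R/4\le n_l\le4R\}$. Thus $|I|\le C\sqrt R$. Let $y^0$ be $y$ with $z_I=0$, and put

$$M(y)=\int_0^1\partial_{z_I}G_I\big(h(y),y^0+s(y-y^0)\big)\,ds.$$

Then $|M_{ll'}|\le R^C\kappa^{|n_l-n_{l'}|^\theta}$, and $Mz_I=-G_I(h(y),y^0)$ on $\overline X$.

Each term of the $(l',l)$ cofactor contains a chain of entries joining $l$ to $l'$. The cofactor is therefore at most $R^{C\sqrt R}\kappa^{|n_l-n_{l'}|^\theta}$.

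Suppose $R\le n_l<2R$. The frequencies of a monomial of $G_{l'}(h(y),y^0)$, together with $n_l-n_{l'}$, sum to $n_l$. Each positive term of this sum is at most $7n_l/8$ or at least $2n_l$. The sum of their $\theta$-th powers is thus at least $(1+c)n_l^\theta$. By Cramer's rule, at an $l$-end,

$$|\det M|\le R^{C\sqrt R}\kappa^{cR^\theta}.$$

Divide the rows with $d_l=0$ by $q^2$, and divide the resulting determinant by $R^{C\sqrt R}$. We obtain a holomorphic function $\Delta$, continuous at the origin, with

$$|\Delta|\le1\text{ on }\mathcal P,\qquad|\Delta|\le|q|^{c_0R^\theta}\text{ at these ends}, \tag{3.4}$$

for some $c_0>0$. At the origin the normalized matrix is diagonal, with entries $d_l$ or $\alpha_l$. Choose constants $C_3\gg C_2\gg1$ and distinguish two cases.

*Every nonzero $d_l$, $l\in I$, has modulus at least $R^{-C_3}$.* Set $\psi_R=\log|\Delta|/(c_0R^\theta)$.

*The least nonzero modulus $\eta$ is smaller than $R^{-C_3}$.* Distinct values of $E_l$ in the block differ by at least $cR^{-4}$. Hence each $|d_l|$ is either comparable to $\eta$ or at least $cR^{-2}$.

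By (3.2) and (3.3), $M$ is diagonally dominant for $C\sqrt\eta\le|q|\le2R^{-C_2}$. There $|\Delta|\ge|q|^{C\sqrt R}$, so this shell contains none of the ends in (3.4). Define

$$\chi=\begin{cases}\log|\Delta|,&|q|\ge R^{-C_2},\\ \max\{\log|\Delta|,-C\sqrt R\log R\},&|q|\le R^{-C_2}.\end{cases}$$

For large $C$ the two expressions agree near $|q|=R^{-C_2}$, so $\chi\in\mathcal H$. Set

$$\psi_R=\frac1{c_0R^\theta}\left(\chi+\frac{3\log|\Delta|}{\log(1/\eta)}\right).$$

The first term handles the ends outside the shell, and the second handles those inside it.

In both cases $\psi_R\le-1$ at the ends in (3.4), and $\psi_R(0)\ge-CR^{1/2-\theta}\log R$. Since $\theta\ge3/4$, we can take $\Psi_L=\sum_R\psi_R$. ∎

**3.3)** Let $1\le J\le m^{1/3}$. Let $I$ consist of the singular $l\le J$ and of the index $m'$ with $|n_{m'}-2n_m|\le J^2$, if it exists. With truncation $2m$, form the matrix

$$\mathcal M=\begin{pmatrix}\partial_{z_I}G_I&\partial_qG_I&\frac12\partial_m^2G_I\\ \partial_{z_I}\mu&\partial_q\mu&\frac12\partial_m^2\mu\\ \partial_{z_I}D_m&\partial_qD_m&\frac16\partial_m^3G_m\end{pmatrix}.$$

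The derivatives are taken at fixed $\Omega$.

**Definition 3.** *The tests of order $J$ for $m$ are $\det\mathcal M$ and the two minors obtained by deleting the last column and one of the last two rows. The functions $D_l$, $K<l<m$, are also tests, of order $1$.*

**Lemma 6.** *Every test $f$ of order $J$ has a normalization $\hat f=m^{-CJ}q^{-k}f$, with $0\le k\le CJ$, such that $\log|\hat f|\in\mathcal H$ and $\log|\hat f(0)|\ge-C'J\log m$.*

*Proof.* For $D_l$ use (3.2) and (3.3).

By Proposition 1(ii), the entries of $\mathcal M$ are $O(m^C|q|^3)$, with three kinds of exception: the entries $\partial_lG_l$, the lower right $2\times2$ block, and the two entries $\frac12\partial_m^2G_{m'}$ and $\partial_{m'}D_m$.

Since $m'^2-2m^2$ is a nonzero integer, $n_{m'}\ne2n_m$. The last two entries are therefore $O(m^C|q|^2)$. If $d_{m'}=0$, then $\Omega(n_{m'}-2n_m)$ is within $Cm^{-2}$ of an integer at the origin. As $\sqrt{1+\mu_0}$ is irrational, this forces $|n_{m'}-2n_m|\ge9$. In that case the two entries are $O(m^C|q|^3)$.

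Divide the last two rows and the last column by $q$, and the rows with $d_l=0$ by $q^2$. All entries are now bounded by $m^C$. At the origin the matrix is block triangular. Its diagonal blocks are the nonzero numbers $d_l$ or $\alpha_l$, and

$$\begin{pmatrix}2\Gamma_{11}&\Gamma_{1m}\\2(\Gamma_{11}-\Gamma_{m1})&\Gamma_{1m}-\Gamma_{mm}\end{pmatrix}.$$

Lemma 4 completes the proof. ∎

## 4. Propagation of smallness and exclusion of masses

**4.1)** Put $s=2/(1-\theta)$, $p=7s+5$ and $p_*=2p+10$. We use integers $A\ll B$. The constants $C$ never depend on them. The integer $A$ is much larger than every exponent $C$ below, and $B$ is large in terms of $A$.

A *level* is an integer $N\ge N_0=\lceil\log^2\varepsilon\rceil$. Taking $\varepsilon$ small makes all levels as large as needed. Set

$$L=N^B,\qquad\rho_i=\exp(-N^{p+i}).$$

Balls for $\|\cdot\|$ are denoted by $\mathbb B$.

Since $\sigma^{-s}+\sigma n\ge n^\theta/\sigma$, for $\sigma\le1/N_0$ we have

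$$\|y\|_\sigma\le\exp(-\sigma^{-s})\quad\Longrightarrow\quad|y|_*\le\sigma. \tag{4.1}$$

Comparing the radii of $\mathcal Q$ and $\mathcal P$ also gives

$$\text{a point within }e^{-L/4}\text{ of }\mathcal Q\text{ is not an }l\text{-end with }l\le\sqrt L. \tag{4.2}$$

**Definition 4.** *A state of level $N$ is a real solution $P$ of $G^L(\Omega_*,P)=0$, together with a number $2\le H\le e^N$, satisfying the following conditions.*

*(S1) $|P-(q_*,0)|_*\le\frac12-\frac1N$ and $\|P\|_{1/N}\le1-\frac1N$.*

*(S2) At $P$, the matrix $\partial_yG$ has a right inverse of norm at most $e^N$. There is $V$ with $\partial_\Omega G+\partial_yG\,V=0$ and $\|V\|\le(1-\frac1N)H$. Moreover, $|D_l(P)|\ge e^{-N}$ for $L<l\le H$.*

*(S3) There are real solutions $P^\pm$ within $\rho_3$ of $P$ with $\pm(\mu(P^\pm)-\mu_*)\ge\rho_4$.*

*(S4) Let $X$ be any resonance curve with $L\le K<m$, $m>H$ and $|h_m(P)-\Omega_*|\le\rho_2$. If $\Phi\in\mathcal H$ and $\Phi\le-1$ on $X\cap\mathbb B(P,\rho_1)$, then $\Phi(0)\le-N^{-p_*}$.*

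Condition (S4) is the quantitative connection with $q=0$.

We describe the solutions near a state. The rows $l>N^3$ of $\partial_yG$ are diagonally dominant, by (2.2) and (S2). So a unit kernel vector attains its norm at $q$ or at some $z_l$ with $l\le N^3$. Let $w$ be this coordinate, scaled as in the norm and centred at $P$.

Lemma 2 parametrizes the solutions of $G^L=0$ as $Y(\Omega,w)$. For $|\Omega-\Omega_*|,|w|\le e^{-N^2}$ we have $\|\partial_wY\|\le2$ and $\|\partial_\Omega Y\|\le3H$.

For a curve as in (S4), the equation $\Omega=h(Y(\Omega,w))$ is a contraction in $\Omega$, by (2.5). It defines a holomorphic disc $\gamma(w)=Y(\Omega(w),w)$, $|w|\le e^{-N^3}$, with $\|\gamma'\|\le4$. For $y$ of truncation $L$ within $e^{-N^4}$ of $P$,

$$\|y-\gamma(w(y))\|\le e^{4N}\|G^L(h(y),y)\|. \tag{4.3}$$

Lemma 2 and (4.1), with $\sigma=N^{-7}$, give $\gamma(w)\in\mathcal Q$ for $|w|\le\rho_0$.

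**Lemma 7.** *Let $P$ be a state and $X$ a curve as in (S4). Let $\exp(-L^{1/10})\le\rho\le\rho_1$, and let $P'$ be within $\rho/4$ of $\gamma(w')$, where $|w'|\le\rho_1$. If $\Phi\in\mathcal H$ and $\Phi\le-1$ on $X\cap\mathbb B(P',\rho)$, then*

$$\Phi(0)\le-\frac{N^{-p_*}}{2\log(1/\rho)}.$$

*Proof.* Consider the part of $X\cap\mathbb B(P,e^{-N^4})$ where $\rho^2<|w-w'|<\rho_0/2$. By (3.1) and (4.3), each of its points is within $e^{-L}$ of $\gamma(w)$. By (4.2), its boundary consists of points over the two circles and of $l$-ends with $l>\sqrt L$. The maximum principle gives

$$\Phi+\Psi_L\le-\frac{\log\big(\rho_0/(2|w-w'|)\big)}{\log\big(\rho_0/(2\rho^2)\big)}.$$

Hence $\Phi+\Psi_L\le-1/\log(1/\rho)$ on $X\cap\mathbb B(P,\rho_1)$. Apply (S4) to a multiple of this function, and use $\Psi_L(0)\ge-L^{-1/5}$. ∎

**Lemma 8.** *If $\mu_*$ is irrational and not a Liouville number, a state of level $N_0$ exists for all small $\varepsilon$.*

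*Proof.* Here $L$ is bounded by a power of $\log(1/\varepsilon)$. Thus $|d_l|\ge L^{-C(\mu_*)}$ for $l\le L$ and $|\Omega-\Omega_*|\le q_*$.

For $0<|q|\le4q_*$, the map $z_l\mapsto z_l-G_l/d_l$ contracts the unit ball. By Proposition 1, this holds both for $\|\cdot\|$ and for $\|\cdot\|_\sigma$ with $e^\sigma=|q|^{-1/5}$. Its fixed point $z(\Omega,q)$ therefore satisfies $l^{50}|z_l|\le|q|^{n_l/5}$.

The shift $t\mapsto t+\pi$ shows that $\mu$ is even in $q$ at $z=0$. Along the fixed point, then, $\mu=\Omega^2-1+\Gamma_{11}q^2+O(q^4)$. At $\Omega_*$ we obtain a point $P$ with $\mu=\mu_*$, $q=q_*+O(q_*^3)$ and $|d\mu/dq|\ge cq_*$. Conditions (S1)–(S3) hold with $H=2$.

For (S4), take $y\in\overline X$ with $0<|q|\le4q_*$. By (3.1), $\pi_Ly$ is within $\kappa^{cL^{2\theta}}$ of $(q,z(h(y),q))$. So $y$ is not an $l$-end with $l\le\sqrt L$, and it lies in $\mathbb B(P,\rho_1)$ if $|q-q(P)|\le\rho_2$.

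Compare $\Phi+\Psi_L$ with the harmonic measure of this small disc in $|q|<4q_*$. The boundary point $q=0$ is removed by adding $\eta\log|q|$ and letting $\eta\downarrow0$. Since $0\in\overline X$, we obtain $\Phi(0)+\Psi_L(0)\le-cN^{-p-2}$. ∎

**4.2)** Masses are excluded in the next two lemmas. We use the following count.

**(C)** The points with $\|y\|_\sigma\le2$ can be divided into $\exp\big((\sigma^{-1}\log(1/\rho))^C\big)$ cells of diameter $\rho$, because the coordinates with $\sigma n_l>\log(4/\rho)$ play no role. As $\Omega_*$ varies, there are at most $M^C$ lists of singular sites with $l\le M$. The reduced functions depend on $\Omega_*$ only through such a list.

**Lemma 9.** *For each $c_1\ge1$ there are $C$ and a set of Hausdorff dimension zero such that the following holds for $\mu_*$ outside this set and $N\ge N(\mu_*)$.*

*Let $P$ be a state, and let $\hat P$ be a real solution of $G^L=0$, $\mu=\mu_*$ within $2\rho_3$ of $P$. Let $m\in\mathcal R$ with $\max(L,H)<m\le\exp N^{c_1}$. Then every test $f$ for $m$, with $K=L$ and order $J\le L^{1/3}$, satisfies*

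$$|D_m(\Omega_*,\hat P)|+|f(\Omega_*,\hat P)|\ge\exp(-JN^C).$$

*Proof.* Consider all such data at level $N$, for all $(\mu_*,\Omega_*)$, with $|D_m(\hat P)|\le\rho_3$. Classify them by $m$, $f$, the list of singular sites up to $Cm$, and a cell of diameter $\rho_3$ containing $P$. By (C), there are at most $\exp N^{c_2}$ classes, with $c_2$ independent of $A,B$.

Choose one member of each class. By (2.5), condition (S4) applies to its curve $X$ with $K=L$. Apply it to multiples of $\log|\hat f|$, and use Lemma 6, (4.3) and $|q|\ge e^{-N}$. This gives

$$\sup_{|w|\le\rho_1}|f(\Omega(w),\gamma(w))|\ge\exp(-JN^C).$$

Lemma 3 provides a set $Z$ of at most $JN^C$ zeros. Exclude the masses within $\exp(-N^{c_2+1})$ of the values of $\mu$ at these zeros. The masses excluded for infinitely many $N$ form a set of dimension zero.

Now take any member of the class whose mass is not excluded. By (2.5) and (4.3), its point $(\Omega_*,\hat P)$ is within $e^{5N}|D_m(\hat P)|$ of some $(\Omega(w),\gamma(w))$. If $|D_m(\hat P)|\le\exp(-JN^C)$ with $C$ large enough, then $\operatorname{dist}(w,Z)\ge\exp(-2N^{c_2+1})$. Lemma 3 bounds $f$ from below there. The bound transfers to $\hat P$, since $f$ is $m^{CJ}$-Lipschitz. ∎

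**Lemma 10.** *For each integer $T$, let $\mathcal C_T$ be a family of at most $e^T$ pairs $(\lambda,F)$. Suppose each pair is holomorphic and bounded by $e^T$ on a disc $|\Omega-\Omega_\lambda|<8\rho_\lambda\le1$, with $\rho_\lambda\ge e^{-T}$. For $\mu_*$ outside a set of dimension at most $6/7$, and $T\ge T(\mu_*)$, the following holds.*

*If $M\ge T^2$ is an integer, $|\Omega_*-\Omega_\lambda|\le\rho_\lambda$ and $|\lambda(\Omega_*)-\mu_*|\le e^{-4M}$, then:*

*(a) $\mathcal R\cap[e^{T^2},e^M]=\emptyset$;*

*(b) $|F(\Omega)|\le2|F(\Omega_*)|+\exp(-e^{\sqrt M})$ for $|\Omega-\Omega_*|\le e^{-M/2}$.*

*Proof.* For (a), exclude the $l^{-4}$-neighbourhoods of the images under $\lambda$ of the intervals (2.4), for $l\ge e^{T^2}$. For $6/7<d\le1$, the sum of the $d$-th powers of their diameters is at most

$$C\sum_Te^{3T}\sum_{l\ge e^{T^2}}l^{2-7d/2}<\infty.$$

For (b), we may assume $\sup|F|\ge\exp(-e^{\sqrt M})$ on the disc of radius $2\rho_\lambda$. Lemma 3 gives at most $Ce^{\sqrt M}$ zeros. Exclude the $e^{-M/8}$-neighbourhoods of their images under $\lambda$. The corresponding sum over $T$ and $M$ converges for every $d>0$.

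If $\mu_*$ is not excluded, these zeros are at distance at least $e^{-M/4}$ from $\Omega_*$. Hence $|F'/F|\le Ce^{\sqrt M+M/4}$ on the disc in (b), which proves the claim. The exceptional set consists of the masses excluded for infinitely many $T$. ∎

## 5. Crossing a resonance

Let $P$ be a state of level $N$. Assume that $\mu_*$ avoids the exceptional sets of Lemmas 9 and 10 in the applications below. We construct either a state of higher level or the sequence required in Proposition 2(i),(ii).

**5.1)** *The nonresonant case.* Put $N'=N^{8A}$. In this paragraph primes refer to level $N'$.

By (S3), Lemma 3 applies to $w\mapsto\mu(Y(\Omega_*,w))-\mu_*$ with $T=N^{p+4}$. Remove the $(\rho_3')^2$-neighbourhoods of its zeros. The function changes sign across one of the removed real intervals. We obtain two real points, at distance at most $\rho_3'/8$, where it has opposite signs and modulus at least $2\rho_4'$. Let $\hat P$ be the solution corresponding to a zero between them. Then $\|\hat P-P\|\le2\rho_3$, and (4.1) applies to $\hat P-P$ with $\sigma=N^{-7}$.

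Suppose that

$$|D_l(\hat P)|\ge e^{-N^A}\qquad\text{for }L<l\le L'. \tag{5.1}$$

Use (R) and Lemma 2, with $N^A$ in place of $N$. The three points become solutions at truncation $L'$, with the same $w$, after corrections of at most $e^{-L/2}$ in $\|\cdot\|_{N^{-7A}}$. This gives (S3) at level $N'$, and (S1) follows from (4.1).

Keep the same $H$. The vector $V$ changes by at most $e^{CN}\rho_3+e^{-\sqrt L/2}$. The $D_l$ with $L'<l\le H$ change by at most $e^{CN}\rho_3$. Hence (S2) holds. Finally, (4.3) and Lemma 7 with $\rho=\rho_1'$ give (S4).

**5.2)** *Isolating the resonance.* Suppose now that (5.1) fails for $l=j$. Then $j\in\mathcal R$ and $j>H$.

We write $\Lambda$ for any bound of the form $\exp N^C$. The radii $\varrho,\varrho_0,\varrho_1,\varrho_2$ have the form $\Lambda^{-1}$, each sufficiently small in terms of the preceding ones.

First, along $Y$ at $\hat P$,

$$|\partial_w\mu|\ge\Lambda^{-1},\qquad|\partial_wD_j|\ge\Lambda^{-1}. \tag{5.2}$$

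Indeed, $\|\partial_wY\|_{N^{-7}}\le e^{3N}$. Cut this vector off above $J\ge N^3$ and apply Cramer's rule. The minor of order $J$ containing the row of $\mu$ has modulus at most

$$e^{CJN}\Big(|\partial_w\mu|+e^{-cJ^2/N^7}+e^{-\sqrt L}\Big).$$

Lemma 9, with $c_1=1$ and $J$ a sufficiently large fixed power of $N$, proves the first inequality. The other minor gives the second.

By (5.2), the equation $D_j(\Omega,Y(\Omega,w))=0$ determines $w$ on an $\Omega$-disc of radius $\Lambda^{-1}$. The corresponding mass $\lambda(\Omega)$ satisfies $|\lambda(\Omega_*)-\mu_*|\le\Lambda e^{-N^A}$.

By (C) and local uniqueness, the functions $\lambda$ arising from all data satisfying (5.2) are represented by a family $\mathcal C_T$ with $T=N^C$ and $F=0$. Put $T_0=N^{A-1}$ and $l_*=e^{T^2}$. Lemma 10(a) gives

$$\mathcal R\cap[l_*,e^{T_0}]=\emptyset. \tag{5.3}$$

Next,

$$|D_l(\hat P)|\ge\Lambda^{-1}\qquad\text{for }L<l\le l_*,\quad l\ne j. \tag{5.4}$$

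This is already known if $l\le H$ or $l\notin\mathcal R$. Otherwise apply Lemma 9 with $m=\max(j,l)$ and $f=D_{\min(j,l)}$.

**5.3)** *The scalar equation.* Define

$$T_1=N^{24AB}\ge j^3,\qquad T_{i+1}=T_i^8,\qquad K_i=T_i^B\qquad(i\ge1).$$

At truncation $K_1$, consider the equations $G_l=0$ for $l\ne j$, with prescribed values of $\mu$ and of $z=z_j$. By (R), (5.2) and (5.4), the inverse Jacobian at $\hat P$ is bounded by $\Lambda$. Lemma 2, at a level $N^C$, gives a solution $Y^1(\Omega,\mu,z)$ on a polydisc of radius $\varrho$ about $(\Omega_*,\mu_*,0)$. It satisfies $\|Y^1\|_{1/T_1}\le3/2$. Put $g=G_j\circ Y^1$.

For $z=0$ the solution decays exponentially at a rate $N^{-C}$. We may therefore use Lemma 2 there with any $\sigma$-Lipschitz weight, for a smaller $\sigma=N^{-C}$. Differentiating the equations and using (2.2) gives, at $z=0$,

$$|(Y^1_z)_l|\le\Lambda e^{-\sigma|n_l-n_j|},\qquad|(Y^1_{zz})_l|\le\Lambda e^{-\sigma\min(n_l,|n_l-2n_j|)}. \tag{5.5}$$

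The component $q$ is included, with frequency $0$. Set $\tau=e^{-\sigma n_j/2}$. After shrinking $\varrho$, we have on $z=0$

$$|g|+|g_{zz}|\le\tau,\qquad g_z=D_j+O(e^{-\sqrt L}),\qquad|g_{\mu z}|\ge\Lambda^{-1},\qquad|g_{zzz}|\ge\Lambda^{-1}. \tag{5.6}$$

The first two statements follow from (2.2) and (5.5). The third follows from the second and (5.2).

For the fourth, (5.5) shows that $Y_z^1$ is the $j$-th coordinate vector up to $\Lambda e^{-c\sigma j}$. Hence

$$g_{zzz}=\partial_j^3G_j+3\,dD_j(Y^1_{zz})+O(e^{-\sqrt L}).$$

Thus $\mathcal M(\hat P)$ sends $(\frac12Y^1_{zz},1)$, restricted to its columns, to $(0,0,\frac16g_{zzz})$. The error is at most $\Lambda(e^{-c\sigma J^2}+e^{-\sqrt L})$. Cramer's rule and Lemma 9, with a larger fixed power $J$ of $N$, prove the claim.

Applying Lemma 2 with weight $\sigma/50$, and then (4.1), also gives

$$|Y^1-P|_*\le N^{-6}\qquad\text{whenever }|z|\le\tau^{1/11}. \tag{5.7}$$

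Suppose $Y^i$ has been constructed at truncation $K_i$, and $\mathcal R\cap[l_*,K_{i+1}]=\emptyset$. Restrict to $|\Omega-\Omega_*|\le\Lambda^{-1}K_{i+1}^{-5}$. All new divisors are then at least $\Lambda^{-1}$, by (5.4) and Lemma 1. Apply (R) and Lemma 2 at each point, at level $T_i$. We obtain $Y^{i+1}$ on the *same* domain in $(\mu,z)$, with

$$\|Y^{i+1}-Y^i\|_{T_i^{-7}}\le e^{-K_i/2}. \tag{5.8}$$

The bound on the inverse Jacobian and the estimates (5.6), (5.7) persist for all $Y^i$, up to a factor $2$.

**5.4)** *The node.* By (5.6), the function $g$ at truncation $K_i$ has a nondegenerate critical point $(\mu_c(\Omega),z_c(\Omega))$ near $(\mu_*,0)$. Let $F(\Omega)$ be its critical value. Then $|z_c|+|F|\le\Lambda\tau$. Put

$$\delta=\mu_c(\Omega_*)-\mu_*,\qquad\Delta_i=|\delta|+|F(\Omega_*)|.$$

Consider all data for which (5.2), (5.4), (5.6) and the construction up to $Y^i$ hold. By local uniqueness, $(\mu_c,F)$ is determined by $j$, the list of singular sites, and the position of $(\Omega_*,\mu_*,\hat P)$ to accuracy $\Lambda^{-1}K_i^{-6}$. By (C), these pairs are represented by families $\mathcal C_T$ with $T=\lceil(N\log K_i)^C\rceil$. The families do not depend on the particular mass $\mu_*$. Note that $T^2\le T_{i-2}$ for $i\ge2$.

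For $i=1$, (5.3) and (5.6) give

$$\Delta_i\le e^{-5T_{i-1}},\qquad\mathcal R\cap[l_*,e^{T_{i-1}}]=\emptyset. \tag{5.9}$$

If (5.9) holds for $i$, then $Y^{i+1}$ exists, since $K_{i+1}\le e^{T_{i-1}}$. If also $\Delta_{i+1}\le e^{-5T_i}$, Lemma 10(a) gives (5.9) for $i+1$.

If this continues forever, the points $Y^i(\Omega_*,\mu_c,z_c)$ lie in $\mathcal Q$ and satisfy Proposition 2(i),(ii).

Otherwise it stops at some $k\ge2$, with

$$e^{-5T_{k-1}}<\Delta_k\le2e^{-5T_{k-2}}.$$

We then construct a state with

$$N'=T_k,\qquad L'=K_k,\qquad H'=e^{T_{k-2}}.$$

From now on primes refer to this level, and $g,F,\delta$ refer to truncation $K_k$. Lemma 10(b) gives

$$|F(\Omega)|\le\bar F:=2|F(\Omega_*)|+\tau\Delta_k^3\qquad\text{for }|\Omega-\Omega_*|\le(H')^{-1/2}. \tag{5.10}$$

Observe that $\bar F\ge e^{-16T_{k-1}}$.

**5.5)** *Choice of the root.* Write $\hat\mu=\mu-\mu_c$ and $\hat z=z-z_c$. For fixed $\Omega$,

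$$g-F=g_{20}(\hat\mu)\hat\mu^2+g_{11}(\hat\mu,\hat z)\hat\mu\hat z+g_{02}(\hat z)\hat z^2.$$

By (5.6), $|g_{20}|\le\Lambda\tau$, $|g_{11}|\ge\Lambda^{-1}$ and $g_{02}=\frac16g_{zzz}\hat z(1+o(1))+O(\Lambda\tau)$. Let $\beta$ be the root of $\beta^2-g_{11}\beta+g_{20}g_{02}=0$ close to $g_{11}$, and put

$$\xi=\hat\mu+g_{02}\hat z/\beta,\qquad\zeta=\beta\hat z+g_{20}\hat\mu.$$

These are coordinates on a ball of radius $\Lambda^{-1}$, real for real arguments, and

$$g=F+\xi\zeta,\qquad\hat\mu=\xi(1+o(1))-c_3\zeta^2(1+o(1))+O(\Lambda\tau|\zeta|), \tag{5.11}$$

where $\Lambda^{-1}\le|c_3|\le\Lambda$.

For $\Omega$ as in (5.10), and $\xi$ in the annulus

$$\mathcal A=\{\bar F\tau^{-1/10}<|\xi|<\varrho_1\},$$

let $Z(\Omega,\xi)$ be the point of $Y^k$ with $\zeta=-F(\Omega)/\xi$. It solves all the equations $G^{L'}=0$. Since $|\zeta|\le\tau^{1/10}$, it lies in $\mathcal Q$ by (5.7).

Set $\Omega=\Omega_*$, $\tau_1=\tau^{1/7}$ and $\varphi(\xi)=\mu(Z(\Omega_*,\xi))-\mu_*$. There are two cases.

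*Case $|F|<|\delta|^3$.* On $|\xi+\delta|\le|\delta|/2$, formula (5.11) gives $\varphi=\delta+\xi+o(\delta)$. There is a real zero $\xi'$ near $-\delta$, with $\varphi'(\xi')=1+o(1)$.

*Case $|F|\ge|\delta|^3$.* Now $F\ne0$ and $|\delta|\le\Lambda\tau^{1/3}\ll|c_3|\tau_1^2$. Therefore

$$\varphi=\xi(1+o(1))\ \text{ on }|\xi|=\tau_1,\qquad\varphi=-c_3F^2\xi^{-2}(1+o(1))\ \text{ on }|\xi|=|F|/\tau_1.$$

So $\varphi$ has three zeros $\xi_1,\xi_2,\xi_3$ between these circles, and it changes sign on one of the two real segments joining them. The minimum principle gives $|\varphi|\ge\tau\prod|\xi-\xi_i|$. Removing the $(\rho_3')^2$-neighbourhoods of the zeros, as in 5.1, selects a real zero $\xi'$ with a nearby change of sign.

In both cases put $P'=Z(\Omega_*,\xi')$. We have $\bar F/(3\tau_1)\le|\xi'|\le e^{-T_0}$, so $\xi'$ is well inside $\mathcal A$. Near $(\Omega_*,\xi')$, Cauchy's estimates give

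$$\|\partial_\xi Z\|\le e^{N'},\qquad\|\partial_\Omega Z\|\le C\sqrt{H'}. \tag{5.12}$$

The choice of $\xi'$ and (5.12) give (S3). Condition (S1) follows from the weighted bounds for $Y^1$, together with (5.7) and (5.8).

For (S2), take $V=\partial_\Omega Z$. Since $\partial_\zeta g=\xi$, there is a right inverse of norm at most $\Lambda(L')^C/|\xi'|\le e^{N'}$. The divisors with $L'<l\le H'$ are controlled by (5.4) and by (5.9) for $i=k-1$.

**5.6)** *Verification of (S4).* Let $X$ and $\Phi$ be as in (S4) at level $N'$. By (2.5), $|h-\Omega_*|\le(H')^{-3}$ everywhere. In particular, $X$ also satisfies the hypotheses of (S4) for the old state $P$.

Take $y\in\overline X$ with $\|y-\hat P\|\le\varrho_0$. Use (3.1) and the injectivity in Lemma 2 successively at $K_1,\dots,K_k$. It follows that $y$ is within $e^{-L'/2}$ of $Y^k(h(y),\mu(y),z_j)$. Let $\xi(y)$ be the coordinate $\xi$ of this last point. If $\xi(y)\in\overline{\mathcal A}$, the equation $G_j=0$ and (5.11) give

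$$\|y-Z(h(y),\xi(y))\|\le e^{-L'/4}. \tag{5.13}$$

Consider $\{y\in X:\|y-\hat P\|<\varrho_0,\ \xi(y)\in\mathcal A\}$. By (5.13) and (4.2), its boundary consists of points over $\partial\mathcal A$ and of $l$-ends with $l>\sqrt{L'}$. By (5.12), (5.13) and (2.5), its points with $|\xi-\xi'|\le\rho_2'$ lie in $\mathbb B(P',\rho_1')$. Hence

$$\Phi+\Psi_{L'}\le-\mathfrak h(\xi),$$

where $\mathfrak h$ is the harmonic measure of the disc $|\xi-\xi'|\le\rho_2'$ in $\mathcal A$, extended by $1$ on that disc.

Comparison with a logarithm gives $\mathfrak h\ge c(N')^{-p-2}$ on $|\xi-\xi'|\le|\xi'|/4$. Harnack's inequality extends this bound around the circle $|\xi|=|\xi'|$. Comparison with $\log|\xi|$ then gives

$$\mathfrak h\ge(N')^{-p-4}\qquad\text{for }|\xi'|\le|\xi|\le\varrho_1/2.$$

Finally, let $P''=Y^k(\Omega_*,\mu_*+\varrho_2,0)$. On $X\cap\mathbb B(P'',\varrho_2^2)$ we have $\xi=\varrho_2(1+o(1))$, so $\Phi+\Psi_{L'}\le-(N')^{-p-4}$ there. The point $P''$ is within $\rho_1$ of $P$. By (4.3), it is within $e^{-T_0}$ of the old disc $\gamma$. Lemma 7 for $P$, with $\rho=\varrho_2^2$, yields

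$$\Phi(0)\le-N^{-C}(N')^{-p-4}+(L')^{-1/5}\le-(N')^{-p_*}.$$

Thus $P'$ is a state of level $N'$.

## 6. Proof of Proposition 2

**6.1)** Exclude the rational and Liouville masses, which form a set of dimension zero, and the exceptional sets used in §5. For any remaining $\mu_*$, take $\varepsilon$ so small that $N_0$ exceeds all the thresholds. Lemma 8 provides a first state.

If some application of 5.4 never stops, it gives (i) and (ii). Otherwise §5 produces states of levels tending to infinity. They lie in $\mathcal Q$ and solve all their reduced equations. By (S3) they satisfy $|\mu-\mu_*|\le C\rho_3$. Again (i) and (ii) follow.

**6.2)** By (2.4), $\mathcal R$ is finite for almost every $\Omega_*$. In that case choose a large $l_1$ exceeding all its elements, and put $\sigma_0=1/(2l_1^2)$. For fixed $y^i$, consider the finitely many inequalities

$$l^{50}|z_l|\le2e^{-n_l^\theta-\sigma n_l}.$$

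They hold for $\sigma=0$. If they hold for some $\sigma\le\sigma_0$, they hold strictly. For $l\le l_1$ this is because $y^i\in\mathcal Q$. For $l>l_1$ we have $G_l=0$ and $|D_l|\ge1$, so (2.3) gives

$$|z_l|\le e^{-n_l^\theta-cl^\theta-\sigma n_l}.$$

By continuity the inequalities hold at $\sigma_0$, which proves (iii). ∎

## Appendix A1. Proof of Lemma 1

We may assume that $l$ is large and $z_l=0$. Put $Q=bqU_t$. The linearization of (1.5) is

$$\mathcal L=\Omega^2\partial_t^2+\partial_x^4+\mu-2aqU-2\Omega^2Q\partial_t.$$

By Proposition 1 and the equation for $W$, the sum $\sum(1+n)^{18}\|U_n\|_{H^4}$ is uniformly bounded. We seek an approximate eigenfunction

$$\psi=e^{in_lt}\big[f_0(t)\sin lx+l^{-1}f_1(x,t)\cos lx+l^{-2}f_2(x,t)\sin lx\big].$$

Let $\chi=2in_l\Omega^2/l^2$. The terms of orders $l^2$ and $l$ in $(\mathcal L-\delta_l)\psi$ vanish if

$$4\partial_xf_1=-\chi(\partial_t-Q)f_0,\qquad4\partial_xf_2=-6\partial_x^2f_1+\chi(\partial_t-Q)f_1.$$

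Choose the periodic function $f_0=\exp\big(\frac{bq}{\pi}\int_0^\pi U\,dx\big)$, and integrate both equations from $x=0$. This choice makes $f_1$ vanish at both endpoints. Then $(\mathcal L-\delta_l)\psi=O(1)$ in the norm $\sum_n\|\cdot_n\|_{L^2}$. At the endpoints, $\psi=0$ and $\psi_{xx}=O(1/l)$.

Fix a smooth compactly supported $\omega$ with $\omega(0)=0$ and $\omega''(0)=1$. Correct the boundary values of $\psi_{xx}$ by terms $l^{-3}c(t)e^{in_lt}\omega(lx)$ and their analogues at $\pi$. Their contribution to the residual is $O(\sqrt l)$.

Take the part of $\psi$ that is even in $t$ and symmetric about $\pi/2$. Remove its components at $(1,1)$, at the other singular sites and at $n>10K^2$. These frequencies are at distance at least $cl$ from $n_l$, so time regularity makes the resulting error $O(1)$. Normalize the coefficient at $(n_l,l)$, which is close to $1$. We obtain

$$\psi=O(1),\qquad\mathcal L\psi=\delta_l\psi+O(\sqrt l).$$

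The function $\mathcal L\partial_lU+(\partial_l\mu)U$ vanishes at $(1,1)$ and at the retained regular sites. Its coefficient at $(n_l,l)$ is $D_l$. The difference $\phi=\partial_lU-\psi$ is supported on those regular sites. By (2.1) and a Neumann series,

$$|\partial_l\mu|+\sum(1+n)\|\phi_n\|_{L^2}\le C(|\delta_l|+\sqrt l),$$

with $C$ independent of $r$. Only the terms of $\mathcal L\phi$ containing $q$ contribute at $(n_l,l)$. Hence $|D_l-\delta_l|\le Cr|\delta_l|+C\sqrt l$, and we take $r$ small. ∎

## Appendix A2. Proof of Lemma 4

Put $\mu=\Omega^2-1$, $\nu_1=\Omega$ and $\nu_l=\Omega n_l$. Sums over $m$ run over positive odd integers. Define

$$v_{mll'}=\frac2\pi\int_0^\pi\sin mx\sin lx\sin l'x\,dx,\qquad S_{ll'}(\nu)=\sum_m\frac{v_{mll'}^2}{m^4+\mu-\nu^2}.$$

Substituting the first order term of $W$ into $q\mathcal N(U)$ gives the expansions of the lemma, with

$$\Gamma_{ll}=a(a+b\nu_l^2)S_{ll}(0)+\tfrac12(a-b\nu_l^2)(a+2b\nu_l^2)S_{ll}(2\nu_l),$$

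and, for $l\ne l'$ with one index equal to $1$,

$$\Gamma_{ll'}=a(a+b\nu_{l'}^2)\sum_m\frac{v_{mll}v_{ml'l'}}{m^4+\mu}+\sum_\pm(a\mp b\nu_l\nu_{l'})(a\pm b\nu_l\nu_{l'}+b\nu_{l'}^2)S_{ll'}(\nu_l\pm\nu_{l'}).$$

Direct integration gives

$$v_{mll}=\frac{8l^2}{\pi m(4l^2-m^2)},\qquad v_{l+k,l,1}=c_k-c_{2l+k},\qquad c_k=\frac2{\pi(1-k^2)}\quad(k\text{ even}).$$

In particular $\Gamma_{11}=\Gamma(\mu)$. Set

$$g_0=\sum_m\frac4{\pi^2m^2(m^4+\mu)},\qquad g_1=\sum_m\frac{2v_{m11}}{\pi m(m^4+\mu)}.$$

We let $l\to\infty$ with $|d_l|\le l^{-10}$. All limits are locally uniform in $\mu$.

*The mixed coefficients.* In $S_{l1}$ put $m=l+k$. The terms with $|k|\ge l/2$ contribute $O(l^{-7})$. For $0<|k|<l/2$, the reciprocal of the denominator is

$$\frac1{4l^3k}\left(1-\frac{3k}{2l}\pm\frac{\Omega}{2lk}+O(k^2/l^2)\right).$$

The leading terms cancel between $k$ and $-k$. Since $\sum_{k\ne0}c_k^2=\frac12-\frac4{\pi^2}$, we obtain, with an absolute constant $c'$,

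$$S_{l1}(\nu_l\pm\Omega)=\frac{v_{ll1}^2}{d_l\mp2\nu_l\Omega-\Omega^2}+l^{-4}\left[-\frac38\Big(\frac12-\frac4{\pi^2}\Big)\pm c'\Omega\right]+O(l^{-5}).$$

Summing over the two signs gives

$$\Gamma_{l1}\to P_1:=a(a+b\Omega^2)g_1+b^2\Omega^2\Big(\frac38-\frac1{\pi^2}\Big),\qquad\nu_l^{-2}\Gamma_{1l}\to P_2:=abg_1+\frac{4b^2}{\pi^2}.$$

*The diagonal coefficient.* Split $-\nu_l^2S_{ll}(2\nu_l)$ into the ranges $m\le l$, $l<m<1.7l$ and $m\ge1.7l$. By dominated convergence, the first part tends to $1/8$ and the third to $-1/48$.

In the middle range, all terms except the one nearest to $\sqrt2\,l$ contribute $O(l^{-1}\log l)$ in total. The nearest term is $-2/(\pi^2k)+o(1)$, where $k=m^2-2l^2\ne0$. Hence

$$\nu_l^{-2}\Gamma_{ll}=abg_0+b^2\beta_l+o(1),\qquad\beta_l\in\mathcal K:=\Big\{\frac5{48}\Big\}\cup\Big\{\frac5{48}-\frac2{\pi^2k}:k\in\mathbb Z\setminus\{0\}\Big\}.$$

The set $\mathcal K$ is countable and compact. If $b=0$, we use instead $\Gamma_{ll}\to a^2g_0$ and $\Gamma_{1l},\Gamma_{l1}\to a^2g_1$.

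*Nonvanishing.* It suffices that the following meromorphic functions be nonzero at $\mu_0$:

$$\Gamma,\qquad\Gamma-P_1,\qquad\begin{cases}\Gamma\,(abg_0+b^2\beta)-P_1P_2\quad(\beta\in\mathcal K),&b\ne0,\\ \Gamma a^2g_0-a^4g_1^2,&b=0.\end{cases}$$

Compactness of $\mathcal K$ then gives uniform bounds near $\mu_0$.

The function $\Gamma$ has a pole at $(m^4-4)/3$ for all but at most two odd $m\ge3$, whereas $g_0$ and $g_1$ are regular there. So the first two functions, and the one for $b=0$, do not vanish identically.

If a function for $b\ne0$ vanished identically, then $abg_0+b^2\beta$ would vanish at infinitely many of these poles. Since $g_0$ is strictly decreasing, this forces $a=0$ and $\beta=0$. But then $P_1P_2\ne0$, a contradiction.

The union of the zero sets is therefore countable. ∎
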